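# SRB measures for monotonic couplings of chaotic and gradient-like systems: removing the contracting center condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanzi and Young coupled an Anosov map $A$ of $\mathbb T^2$ to a north–south circle map $g$ by $F(x,y,z)=(A(x,y),g(z+r(x)))$, with $r$ monotone. They found SRB measures under a domination condition and a contracting center condition. We show that neither condition is needed when $A$ is linear and $r$ vanishes along one periodic orbit, for instance when $r(0)=0$. Then $F$ has a unique SRB measure, which is hyperbolic and attracts almost every point. This persists under perturbation if $\max g'$ is less than the expansion rate of $A$. Under domination and for arbitrary monotone $r$, we replace the contracting center condition by a necessary and sufficient one. Two negative results mark the limits. The contracting center condition cannot be dropped for general nonlinear $A$, and for rare but strong interactions the SRB measure can be destroyed by $C^\infty$-small perturbations.

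## 1. Introduction

When a chaotic system drives a simple one, does the driven system forget its initial state? If the driven system lives on a circle, the answer depends on the sign of one Lyapunov exponent. General theory shows that this sign is negative for an open and dense set of partially hyperbolic skew products [VY], but it does not decide the sign for a given system. Results for given systems have mostly relied on a large parameter.

Tanzi and Young [TY] studied a concrete family, in which an Anosov map acts on a gradient-like circle map by monotonically varying rotations. Their main theorem produces open sets of maps with hyperbolic SRB measures. It assumes that the base dominates the fibers, and that the fibers contract on average over every fundamental domain of every unstable curve. They verified these conditions for linear base maps with strong expansion. They also constructed SRB measures for rare but strong interactions, where domination fails, and left open whether these persist under perturbation.

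We show that over a linear base, monotonicity can replace the quantitative hypotheses. It forces unstable curves to wind around the fiber at an average speed fixed by topology. The fiber exponent is an average of a concave function of the local speed, so Jensen's inequality controls it.

Sections 3 and 4 develop this idea, and Sect. 4.4 compares the results with earlier work. Section 5 treats the persistence question, and Section 6 treats nonlinear base maps.

## 2. Setup and overview

### 2.1. The two constituents and their coupling

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $m$ be Lebesgue measure on $\mathbb T^2$. Until Section 6 we consider
$$F(x,y,z)=\big(A(x,y),\,g(z+r(x))\big)$$
under the following standing assumptions.

- $A\in SL(2,\mathbb Z)$ has trace $t\ge3$ and eigenvalues $\lambda>1>\lambda^{-1}$.
- $g$ is an orientation preserving $C^2$ diffeomorphism of $\mathbb T$.
- $r:\mathbb T\to\mathbb T$ is a $C^2$ map of degree one with $r'\ge0$.

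Two further conditions are used only where stated. The first is the standing hypothesis of [TY] on $g$.

**(NS)** $g$ has exactly two fixed points $z_a,z_r$, and $\min g'=g'(z_a)<1<g'(z_r)=\max g'$.

**(Z)** $r(x)=0$ at every point $(x,y)$ of some periodic orbit of $A$.

In this notation, [TY, Theorem 5.1] assumes (NS), $r'>0$, the domination condition $\lambda^{-1}<g'<\lambda$, and the contracting center (CC) condition described above. It concludes that every map $C^2$-close to $F$ has an SRB measure with one positive and two negative exponents.

An *SRB measure* has a positive exponent and absolutely continuous conditional measures on unstable manifolds. By [LY], an ergodic measure of a $C^2$ diffeomorphism with a positive exponent is SRB if and only if its entropy is the sum of its positive exponents. Its conditional densities are then given by the usual infinite product of ratios of unstable Jacobians. In particular, its support contains almost every unstable manifold.

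### 2.2. Overview of results

The main result is Theorem 4.1. Under (NS) and (Z) alone, $F$ has a unique SRB measure, with negative fiber exponent and a basin of full volume. If also $\max g'<\lambda$, the same holds for every $C^2$ map that is $C^1$-close to $F$.

Theorem 4.3 drops (NS) and (Z) and assumes domination. The conclusion of [TY, Theorem 5.1] then holds if and only if $F$ has a hyperbolic periodic point. Theorem 4.4 bounds the fiber exponent explicitly. When $r$ is a rotation, the bound is negative for every $A$ and every $g$ other than a rotation.

Theorem 5.1 shows that the hypothesis $\max g'<\lambda$ cannot be dropped from the persistence statement. Proposition 6.1 shows that linearity of $A$ cannot be dropped either.

## 3. Monotonic interactions: geometry of invariant curves

### 3.1. Slopes and their averages

Let $e_u,e_s$ be the unstable and stable eigenvectors of $A$ with first coordinate $1$. For $q=(p,z)$ with $p=(x,y)$, put $w=z+r(x)$. Write $x_n,w_n$ for the values of $x,w$ at $F^nq$. As functions of $q$, the symbols $g'$ and $r'$ mean $g'(w)$ and $r'(x)$. Define
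$$a=\sum_{n\ge1}\lambda^{-n}g'(w_{-1})\cdots g'(w_{-n})\,r'(x_{-n}),\qquad b=\sum_{n\ge1}\frac{\lambda^{-n}\,r'(x_n)}{g'(w_0)\cdots g'(w_{n-1})}.$$
These functions are lower semicontinuous with values in $[0,\infty]$, and
$$\lambda\, a\circ F=g'\,(a+r'),\qquad (b+r')\circ F=\lambda g'\,b. \tag{1}$$

In the fiber coordinate $-w$, the map $F^{-1}$ has the same form as $F$, with $A^{-1}$ in place of $A$ and $v\mapsto-g^{-1}(-v)$ in place of $g$. This *time reversal* preserves (NS) and (Z), and exchanges $a$ with $b$.

Let $\mathcal M$ be the set of ergodic $F$-invariant probabilities that project to $m$. The exponents of $\mu\in\mathcal M$ are $\pm\log\lambda$ and $\chi=\chi(\mu)=\int\log g'\,d\mu$. Almost every orbit visits $\{r'>0\}$ in both time directions, so $a,b>0$ $\mu$-a.e.

We use the following standard fact.

**(E)** Let $\phi$ be finite and measurable. If $\phi\circ F-\phi$ is bounded on one side by an integrable function, then it is integrable with integral zero.

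**Lemma 3.1.** *Let $\mu\in\mathcal M$. Then $a<\infty$ a.e. if and only if $\chi<\log\lambda$, and $b<\infty$ a.e. if and only if $\chi>-\log\lambda$. In these cases, respectively,*
$$\chi=\log\lambda-\int\log\Big(1+\frac{r'}a\Big)d\mu,\qquad \chi=-\log\lambda+\int\log\Big(1+\frac{r'}b\Big)d\mu. \tag{2}$$

*Proof.* If $\chi<\log\lambda$, the series for $a$ converges a.e. by the ergodic theorem. If $a<\infty$ a.e., then (1) and (E) with $\phi=\log a$ give the first formula, and hence $\chi<\log\lambda$. Reverse time for $b$. ∎

Suppose $\chi<\log\lambda$. By Pesin theory, for $\mu$-a.e. $q$ the set
$$W^u(q)=\Big\{q':\ \limsup_{n\to\infty}\tfrac1n\log d(F^{-n}q,F^{-n}q')\le-\log\lambda\Big\}$$
is a $C^1$ curve, which we call an *unstable curve*. Along a subsequence of times $-n$, its local pieces are graphs of uniform size and bounded slope over unstable segments of $A$. Pushing them forward shows that $W^u(q)$ is a graph over the whole line $p+\mathbb Re_u$. Its slope at every point is $a$, and this slope is positive.

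Let $\varphi^u_\tau$ slide $q$ along $W^u(q)$ to the point over $p+\tau e_u$. We call $\mu\in\mathcal M$ a *$u$-state* if $\chi<\log\lambda$ and $\mu$ is invariant under this measurable flow. Time reversal defines stable curves and *$s$-states*. Along a stable curve, $w$ has slope $-b$ and $z$ has slope $-(b+r')$. An *$su$-state* is both a $u$-state and an $s$-state.

Let $\mu_p$ be the conditional measures of $\mu$ on the fibers. For a $u$-state, $p\mapsto\mu_p$ agrees a.e. with a family $\mu^u_p$ that is carried by the unstable curves along almost every unstable line. Along such a line $\mu^u_p$ is weakly continuous. The masses of its atoms do not change, because distinct unstable curves are disjoint. We define $\mu^s_p$ similarly for an $s$-state.

**Lemma 3.2.** *The ergodic SRB measures of $F$ are exactly the $\mu\in\mathcal M$ with $\chi\le0$, and these are $u$-states. Every $\mu\in\mathcal M$ with $\chi\ge0$ is an $s$-state.*

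*Proof.* The fiber maps are circle homeomorphisms, so an invariant measure has the same entropy as its projection. That entropy is at most $\log\lambda$, with equality only for $m$. The sum of the positive exponents is $\log\lambda+\max(\chi,0)$, so [LY] gives the characterization.

In the parameter $\tau$ the unstable Jacobian is the constant $\lambda$. The conditional measures of an SRB measure are therefore Lebesgue in $\tau$, which is invariance under $\varphi^u$. The last assertion follows by time reversal. ∎

The *rise* of a nondecreasing graph is the increase of its lifted height. Lifts of $r$ and $g$ change the length of any interval by at most $1$. Hence:

**(R)** If a nondecreasing graph over an unstable segment of parameter length $T$ has rise $D$, then its image is a nondecreasing graph over a segment of length $\lambda T$, with rise within $2$ of $D+T$.

**Lemma 3.3.** *If $\mu$ is a $u$-state, then $\int a\,d\mu=1/(\lambda-1)$, and for every continuous $\Psi:\mathbb T\to\mathbb R$,*
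$$\int\Psi(w)\,(a+r')\,d\mu=\frac{\lambda}{\lambda-1}\int_{\mathbb T}\Psi. \tag{3}$$
*If $\mu$ is an $s$-state, then $\int b\,d\mu=1/(\lambda-1)$.*

*Proof.* The rise $D_T(q)=\int_0^Ta(\varphi^u_\tau q)\,d\tau$ is finite a.e. Iterating (R) gives $\lambda^{-n}D_{\lambda^n}\circ F^n\to1/(\lambda-1)$ a.e. By invariance, $\lambda^{-n}D_{\lambda^n}\to1/(\lambda-1)$ in measure. The ergodic theorem for $\varphi^u$, applied to the nonnegative function $a$, then gives $D_T/T\to1/(\lambda-1)$ a.e. and $\int a\,d\mu=1/(\lambda-1)$.

So along almost every unstable curve, $w$ increases at average speed $\lambda/(\lambda-1)$. Its derivative is $a+r'$. A change of variables shows that the flow average of $\Psi(w)(a+r')$ is the right side of (3). Reverse time for $b$. ∎

### 3.2. A rigidity inequality

For an $su$-state $\mu$, put
$$c=a+b+r',\qquad C(x)=\int_{\mathbb T}\int c\;d\mu_{(x,y)}\,dy.$$
Lemma 3.3 gives $\int C\,dx=\bar C:=\frac{\lambda+1}{\lambda-1}$.

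**Proposition 3.4.** *If $F$ has an $su$-state for which $C$ is a.e. constant, then $r$ and $g$ are rotations.*

*Proof.* Subtract the two formulas in (2) and use convexity three times:
$$\begin{aligned}
2\log\lambda&=\int\Big[\log\Big(1+\frac{r'}a\Big)+\log\Big(1+\frac{r'}b\Big)\Big]d\mu\ \ge\ 2\int\log\frac{c+r'}{c-r'}\,d\mu\\
&\ge2\int_{\mathbb T}\log\frac{\bar C+r'(x)}{\bar C-r'(x)}\,dx\ \ge\ 2\log\frac{\bar C+1}{\bar C-1}=2\log\lambda .
\end{aligned}$$
The first inequality replaces $a$ and $b$ by their mean $(c-r')/2$. The second is Jensen's inequality in $c$, conditionally on $x$. Here $\bar C>r'(x)$ a.e., because $c>r'$. The third is Jensen's inequality in $r'$, whose mean is $1$.

All three are therefore equalities. By strict convexity, the third gives $r'\equiv1$. The second then gives $c=\bar C$, and the first gives $a=b=1/(\lambda-1)$ a.e. By (1), $g'(w)=1$ a.e. By (3), $w$ is uniformly distributed. Hence $g'\equiv1$. ∎

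### 3.3. Passage near a north–south fiber

Assume (NS) and (Z). Let $o$ be a point of the periodic orbit in (Z), let $\ell$ be its period, and put
$$\Lambda=\lambda^\ell,\qquad [u,s]=o+ue_u+se_s,\qquad P=(o,z_a),\qquad Q=(o,z_r).$$
The unstable manifold of $P$ is a graph $z=\omega(u)$ over the line $\{[u,0]\}$, with slope $a$. The stable manifold of $Q$ is a graph $z=\alpha(s)$ over $\{[0,s]\}$. All other points over $\{[0,s]\}$ belong to $W^s(P)$. The next lemma does not use that $g'$ is extremal at the fixed points.

**Lemma 3.5.** *(i) Fix $u,s$. Let $f_n$ be the fiber map of $F^{n\ell}$ from $[\Lambda^{-n}u,s]$ to $[u,\Lambda^{-n}s]$. Then $f_n\to\omega(u)$ uniformly on compact subsets of $\mathbb T\setminus\{\alpha(s)\}$.*

*(ii) Suppose $g'(z_r)>\lambda$. Let $\gamma$ be a nondecreasing $C^1$ function with $\gamma(0)=\alpha(s)$ and $\gamma'(0)>0$. There are $\eta>0$ and $u_n>0$ with $\Lambda^nu_n\to0$ such that, for large $n$, the $F^{n\ell}$-image of the graph of $\gamma$ over $\{[u,s]:0\le u\le u_n\}$ has rise at least $\eta$.*

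*Proof.* (i) The initial points converge to a compact subset of $W^s(P)$, and fibers are contracted near $P$. So the $F^\ell$-orbit segments stay near $P$, except for boundedly many initial and final steps. Every limit of their endpoints therefore lies in $W^u(P)$, over $[u,0]$.

(ii) Choose $\kappa>\lambda$ and $\eta>0$ with $g'\ge\kappa$ within $2\eta$ of $z_r$. Let $\delta_j$ be the rise of the $j$th image of the graph over $0\le u\le u_n$. Along the orbit of its left endpoint, $w_j\to z_r$. Since $r$ is nondecreasing,
$$\delta_{j+1}\ge g(w_j+\delta_j)-g(w_j).$$
For $j$ beyond some fixed $j_0$, the right side is at least $\kappa\min(\delta_j,\eta)$. Also $\delta_{j_0}\ge\mathrm{const}\cdot u_n$. Take $u_n$ to be a large constant times $\kappa^{-n\ell}$. ∎

**Proposition 3.6.** *Under (NS) and (Z), $F$ has no $su$-state.*

*Proof.* The finite covering $p\mapsto(x(p),x(A^{-1}p))$ semiconjugates $A$ to $(x,y)\mapsto(tx-y,x)$ and preserves the first coordinate. It carries $su$-states to $su$-states and preserves (Z). So we may assume
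$$A(x,y)=(tx-y,x),\qquad e_u=(1,\lambda^{-1}),\qquad e_s=(1,\lambda).$$
Let $\mu$ be an $su$-state. We show that $C$ is constant, which contradicts Proposition 3.4.

*1. The fiber measures have one or two atoms.* For a.e. $(u,s)$, the map $f_n$ sends $\mu_{[\Lambda^{-n}u,s]}$ to $\mu_{[u,\Lambda^{-n}s]}$. These measures converge to $\mu^u_{[0,s]}$ and $\mu^s_{[u,0]}$ respectively. Lemma 3.5(i) gives
$$\mu^u_{[0,s]}\{\alpha(s)\}+\mu^s_{[u,0]}\{\omega(u)\}\ge1. \tag{4}$$
By ergodicity, $\mu_p$ is either nonatomic a.e., or equidistributed on $k$ points a.e. By (4), the second case holds, with $k\le2$.

*2. A degree count, and the case $k=1$.* Let $\psi(p)\in\mathbb T$ be the sum of the atoms of $\mu_p$. Along almost every unstable or stable line, $\psi$ agrees a.e. with a $C^1$ function, and
$$\partial_u\psi=k\int a\,d\mu_p,\qquad \partial_s\psi=-k\int(b+r')\,d\mu_p.$$
These derivatives are integrable, so $e^{2\pi i\psi}\in W^{1,1}(\mathbb T^2)$. Its restriction to almost every circle $\{x\}\times\mathbb T$ is absolutely continuous and has a degree. Since $\partial_y=(\partial_s-\partial_u)/(\lambda-\lambda^{-1})$, that degree is $-d(x)$, where
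$$d(x)=\frac{k\,C(x)}{\lambda-\lambda^{-1}},\qquad \int_{\mathbb T} d(x)\,dx=\frac{k\lambda}{(\lambda-1)^2}=\frac{k}{t-2}.$$
Thus $d(x)$ is a positive integer. If $k=1$, its mean is at most $1$. Then $d\equiv1$ and $C$ is constant.

*3. If $k=2$, then $\lambda^{-1}\le g'\le\lambda$.* Fix a typical $(u,s)$ with $u>0$. Both terms in (4) equal $1/2$. The two unstable curves carrying $\mu^u$ over $\{[\cdot,s]\}$ can therefore be lifted to
$$\gamma_1<\gamma_2<\gamma_1+1,\qquad \gamma_1(0)=\alpha(s).$$
Choose lifts with $z_r<z_a<z_r+1$.

Suppose $g'(z_r)>\lambda$, and apply Lemma 3.5(ii) to $\gamma_1$. Fix a large $N$. Follow the two atoms over $[\Lambda^{-n}u,s]$ for $n-N$ periods, and let $n\to\infty$. By Lemma 3.5(i), the upper atom tends to $\omega(\Lambda^{-N}u)$, which is close to $z_a$. Since $\Lambda^{-n}u\ge u_{n-N}$ for large $n$, the lower atom ends above $z_r+\eta-o(1)$.

Hence both atoms of $\mu^s_{[\Lambda^{-N}u,0]}$ lie in a compact arc that avoids $z_r$ and does not depend on $N$. The map $F^{N\ell}$ sends them to the two atoms of $\mu^s_{[u,0]}$. By Lemma 3.5(i) with $s=0$, both images tend to $\omega(u)$ as $N\to\infty$. This is absurd, since the two atoms are distinct.

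So $\max g'=g'(z_r)\le\lambda$. Time reversal gives $\min g'\ge\lambda^{-1}$.

*4. The case $k=2$.* By (1),
$$\begin{aligned}
a^2\circ F-a^2&=(2ar'+r'^2)-\big(1-(g'/\lambda)^2\big)(a+r')^2,\\
(b+r')^2\circ F-(b+r')^2&=\big((\lambda g')^2-1\big)b^2-(2br'+r'^2).
\end{aligned}$$
The functions $a$ and $b$ are integrable, so Step 3 allows us to apply (E) to both lines. It follows that $a+r'$ and $b$ are square integrable on $\{w\in J\}$, for any compact interval $J$ on which $\lambda^{-1}<g'<\lambda$. Such a $J$ exists because $g'=1$ somewhere.

Choose a smooth degree-one map $\beta:\mathbb T\to\mathbb T$ with $\beta'$ supported in $J$. Let $\psi_\beta(p)$ be the sum of $\beta(w)$ over the two atoms of $\mu_p$. The slopes of $w$ are $a+r'$ and $-b$, so $v=e^{2\pi i\psi_\beta}$ belongs to $W^{1,2}(\mathbb T^2)$. By smooth approximation, in the sense of distributions,
$$\frac{d}{dx}\int\bar v\,\partial_yv\,dy=\int\big(\partial_x\bar v\,\partial_yv-\partial_y\bar v\,\partial_xv\big)\,dy.$$
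The integrand on the right vanishes, because $\partial_xv$ and $\partial_yv$ are real multiples of $iv$. So the degree of $\psi_\beta(x,\cdot)$ is a.e. constant.

Finally, $\psi_\beta-\psi-2r(x)$ lifts to a real-valued $W^{1,1}$ function on $\mathbb T^2$. Hence $\psi$ has the same degrees as $\psi_\beta$, and $C$ is constant. ∎

## 4. Monotonic interactions: SRB measures

Consider a $C^2$ diffeomorphism with a partially hyperbolic splitting $E^{cs}\oplus E^u$. A *Gibbs $u$-state* is an invariant probability with absolutely continuous conditional measures on the leaves tangent to $E^u$. The map is *mostly contracting* if every Gibbs $u$-state has only negative exponents in $E^{cs}$. We quote the following.

**(MC)** A mostly contracting map has finitely many ergodic Gibbs $u$-states. They are its ergodic SRB measures, and their basins cover almost every point [BV]. Every $C^2$ map that is $C^1$-close to it is mostly contracting and has at most as many ergodic Gibbs $u$-states. The set of Gibbs $u$-states varies upper semicontinuously. See [An] for the $C^2$ topology, and [Ya] and [HYY, Proposition 6.5] for the $C^1$ topology.

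If $\max g'<\lambda$, then $a$ is continuous and $F$ is partially hyperbolic, with $E^u$ spanned by $(e_u,a)$ and $E^{cs}$ spanned by $e_s$ and $\partial_z$. An ergodic Gibbs $u$-state is then invariant under $\varphi^u$. Its projection is invariant under an irrational linear flow, so it equals $m$. Ergodic Gibbs $u$-states are therefore $u$-states in the sense of Sect. 3.1.

### 4.1. Existence, uniqueness and persistence

**Theorem 4.1.** *Assume (NS) and (Z).*

*(i) $F$ has exactly one SRB measure $\nu$. It has one positive and two negative exponents, and its basin has full Lebesgue measure. It is carried by the graph of a measurable function $\mathbb T^2\to\mathbb T$. In almost every fiber, all points but one converge exponentially to this graph.*

*(ii) If also $\max g'<\lambda$, then every $C^2$ diffeomorphism $G$ in a $C^1$-neighborhood of $F$ has exactly one SRB measure $\nu_G$. It has one positive and two negative exponents, its basin has full Lebesgue measure, and $\nu_G\to\nu$ as $G\to F$.*

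The proof uses a structure lemma of a kind familiar from [LJ] and [RW].

**Lemma 4.2.** *Suppose $\chi\ne0$ on $\mathcal M$. Then $\mathcal M$ is finite, and its elements have finitely supported fiber measures. Let $\mathcal A_p$ and $\mathcal R_p$ be the sets of atoms over $p$ of the measures with $\chi<0$ and $\chi>0$. For a.e. $p$, these sets have the same cardinality $k\ge1$ and alternate around the circle. Each component of $\mathbb T\setminus\mathcal R_p$ is attracted exponentially to the point of $\mathcal A_p$ that it contains.*

*Proof.* Let $\chi(\mu)<0$. For $\mu$-a.e. $q$, the points of the lifted fiber whose orbits approach that of $q$ exponentially form an open interval $B(q)$. For $\mu'\in\mathcal M$, Poincaré recurrence for the invariant measure $\int\mu_p\times\mu'_p\,dm$ gives $\mu'_p(B(q)\setminus\{q\})=0$.

Taking $\mu'=\mu$ shows that $q$ is an atom. By ergodicity, $\mu_p$ has finite support. The intervals $B(q)$ give $\mu$ a basin of positive volume, so there are at most countably many such $\mu$. Time reversal gives the same conclusions for $\chi>0$.

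Let $Z_p$ be the set of all atoms over $p$. We have shown that each point of $Z_p$ is isolated. If $Z_p$ were infinite, its accumulation points would form a measurable invariant family of nonempty compact sets disjoint from $Z_p$. By the Krylov–Bogolyubov argument, that family would carry an element of $\mathcal M$, which is impossible. So $Z_p$ is finite.

The endpoints of the intervals $B(q)$ form a finite invariant family, so they belong to $Z_p$. They are not in $\mathcal A_p$, because the intervals are open and disjoint. Thus $B(q)$ is bounded by the two neighbors of $q$ in $Z_p$, and both lie in $\mathcal R_p$. Time reversal completes the proof. ∎

*Proof of Theorem 4.1.* By Lemma 3.2, an element of $\mathcal M$ with $\chi=0$ is an $su$-state. Proposition 3.6 excludes this, so Lemma 4.2 applies. For (i), it remains to prove $k=1$. Suppose $k\ge2$.

*1. A dichotomy.* The attracting measures are $u$-states and the repelling ones are $s$-states. So for a.e. $(u,s)$, the sets $\mathcal A_{[\Lambda^{-n}u,s]}$ and $\mathcal R_{[u,\Lambda^{-n}s]}$ converge, along unstable and stable curves respectively, to $k$-point sets $\mathcal A(s)$ and $\mathcal R(u)$.

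Suppose $\alpha(s)\notin\mathcal A(s)$. Take a compact arc that avoids $\alpha(s)$ and contains $\mathcal A(s)$ in its interior. For large $n$ it contains two attracting points over $[\Lambda^{-n}u,s]$, and hence a repelling one. Lemma 3.5(i) then gives $\omega(u)\in\mathcal R(u)$.

By Fubini's theorem, either $\omega(u)\in\mathcal R(u)$ for a.e. $u$, or $\alpha(s)\in\mathcal A(s)$ for a.e. $s$. By time reversal we may assume the first. Then almost every point of $W^u(P)$ lies on the stable curve of a generic point of a repelling measure.

*2. A repelling measure is a $u$-state.* Put
$$\Omega_0(u)=([u,0],\omega(u)),\qquad \Omega_n(\tau)=F^n\Omega_0(\lambda^{-n}\tau).$$
Choose $n$ uniformly in $\{0,\dots,N-1\}$, and then $\tau$ uniformly in $[0,\lambda^n]$. By Step 1, as $N\to\infty$ the law of $\Omega_n(\tau)$ converges to a convex combination $\bar\mu$ of repelling measures.

The curve $\Omega_n$ has slope $a$. By (R), its rise over $[0,2\lambda^n]$ is $O(\lambda^n)$. Lower semicontinuity of $a$ gives $\int a\,d\bar\mu<\infty$. By Lemma 3.1, every ergodic component of $\bar\mu$ has $\chi<\log\lambda$.

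Fix $\sigma\in[0,1]$, and let $\pi$ be a limit point of the laws of $(\Omega_n(\tau),\Omega_n(\tau+\sigma))$. Both marginals of $\pi$ equal $\bar\mu$. We have $F^{-j}\Omega_n(\tau)=\Omega_{n-j}(\lambda^{-j}\tau)$, so the bound on the rise gives
$$\int d(F^{-j}q,F^{-j}q')\,d\pi(q,q')=O(\lambda^{-j}).$$
By the Borel–Cantelli lemma, $q'\in W^u(q)$ for $\pi$-a.e. pair. The base points differ by $\sigma e_u$, so $q'=\varphi^u_\sigma q$. Hence $\varphi^u$ preserves $\bar\mu$.

Backward Birkhoff averages are constant along unstable curves, so $\varphi^u$ preserves each ergodic component of $\bar\mu$. These components are then $su$-states, contrary to Proposition 3.6. This proves (i).

*3. Persistence.* Let $\max g'<\lambda$. An ergodic Gibbs $u$-state with $\chi\ge0$ would be an $su$-state. So every ergodic Gibbs $u$-state has $\chi<0$, and equals $\nu$. Now (ii) follows from (MC). ∎

### 4.2. A necessary and sufficient condition under domination

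**Theorem 4.3.** *Suppose $\lambda^{-1}<g'<\lambda$. The following are equivalent.*

*(a) $F$ has a hyperbolic periodic point.*

*(b) $F$ is not conjugate, by a homeomorphism preserving each fiber, to a map $(p,z)\mapsto(Ap,z+\tau(p))$.*

*(c) $F$ is mostly contracting.*

*(d) Every $C^2$ diffeomorphism $C^1$-close to $F$ has an SRB measure with one positive and two negative exponents.*

*Proof.* A rotation has no isolated periodic points, so (a) implies (b). By (MC), (c) implies (d). By Katok's closing lemma [Ka], (d) implies (a).

Suppose (c) fails. Then some ergodic Gibbs $u$-state $\mu$ has $\chi\ge0$, so it is an $su$-state. Under domination, the stable and unstable holonomies between fibers are continuous families of homeomorphisms. Hence $\mu_p$ has a continuous version that is invariant under $F$ and under all holonomies [AV].

If $\mu_p$ has full support, it has no atoms, by ergodicity. Then $(p,z)\mapsto(p,\mu_p[0,z])$ is a conjugacy that contradicts (b).

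Otherwise every $\mu_p$ has gaps. Consider the continuous one-form
$$\xi=\Big(\int a\,d\mu_p\Big)du-\Big(\int(b+r')\,d\mu_p\Big)ds,$$
where $du,ds$ are dual to $e_u,e_s$. Take a rectangle with sides parallel to $e_u,e_s$ and a corner at $p$. Let $H$ be the lifted holonomy around it. The integral of $\xi$ around the rectangle is $\int(H(z)-z)\,d\mu_p$, the translation number of $H$.

This number also equals the signed mass of $[z,H(z))$ for the lift of $\mu_p$, for any $z$. Choose $z$ in a gap. Since $H$ permutes the gaps, only countably many values can occur. The integral is continuous in the side lengths and vanishes when they do, so it is always zero.

Thus $\xi$ is closed, and its integral over $\{x\}\times\mathbb T$ does not depend on $x$. The vector $e_u-e_s$ is parallel to the $y$-axis, so that integral is a fixed nonzero multiple of $C(x)$. By Proposition 3.4, $g$ is a rotation, and again (b) fails. ∎

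For example, (b) holds if $g$ is not a rotation and $z\mapsto g(z+r(0))$ has a fixed point. The next theorem gives (c) whenever $r$ is a rotation and $g$ is not.

### 4.3. An explicit bound

**Theorem 4.4.** *Suppose $r'>0$. Every $u$-state, and in particular every ergodic SRB measure, satisfies*
$$\Big(\kappa+\frac1{\lambda-1}\Big)\chi\ \le\ \log\int_{\mathbb T}(g')^\kappa-\int_{\mathbb T}\log r'\qquad(0<\kappa<1). \tag{5}$$
*In particular, if $r$ is a rotation and $g$ is not, then*
$$\chi\le2\,\frac{\lambda-1}{\lambda+1}\,\log\int_{\mathbb T}\sqrt{g'}\ <\ 0.$$
*If the right side of (5) is negative for some $\kappa$, then $F$ has finitely many ergodic SRB measures, and their basins cover almost every point. If in addition $\max g'<\lambda$, then $F$ is mostly contracting.*

*Proof.* Put $\sigma=(\lambda-1)a$ and
$$\rho=\frac{\lambda-1}{\lambda}(a+r')=\frac1\lambda\,\sigma+\Big(1-\frac1\lambda\Big)r'.$$
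Both functions are integrable and bounded away from zero. Let $L=\int\log\rho\,d\mu$. By (1), $\sigma\circ F=g'\rho$, so $\int\log\sigma\,d\mu=\chi+L$. Concavity of the logarithm gives
$$L\ge\frac{\chi+L}\lambda+\Big(1-\frac1\lambda\Big)\int_{\mathbb T}\log r',\qquad\text{that is,}\qquad L\ge\frac{\chi}{\lambda-1}+\int_{\mathbb T}\log r'.$$
Jensen's inequality and (3) give
$$L+\kappa\chi\le\log\int\rho\,(g')^\kappa\,d\mu=\log\int_{\mathbb T}(g')^\kappa.$$
Together these prove (5). The special case is $\kappa=1/2$, where $\int\sqrt{g'}<1$ by the Cauchy–Schwarz inequality. The remaining assertions follow from Lemmas 3.2 and 4.2 and the discussion of Gibbs $u$-states above. ∎

For $r$ a rotation and $g$ fixed, (5) is asymptotically sharp as $\lambda\to\infty$. By (3), the law of $w$ has density at most $\lambda/(\lambda-1)$, so $\chi\to\int_{\mathbb T}\log g'$. The bound with $\kappa=\lambda^{-1/2}$ has the same limit.

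### 4.4. Comparison with earlier work

The closest work is [TY]. There the CC-condition is assumed. Uniqueness is proved when a fixed fiber carries a map conjugate to an irrational rotation, and on an open and dense subset when it carries a north–south map.

Viana and Yang [VY] showed that an accessible partially hyperbolic circle skew product is either mostly contracting or conjugate to a rotation extension. They also showed that a partially hyperbolic skew product with a north–south fiber is *approximated* by open sets of maps with a unique physical measure. Costa and Poletti [CP] describe the possible limits of empirical measures in the nongeneric case. These works rest on the invariance principle [AV], and Lemma 3.2 is an entropy version of that principle, as in [TaY]. For the present family, Proposition 3.4 removes the accessibility hypothesis, and Proposition 3.6 removes partial hyperbolicity.

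For related skew products, mostly over expanding maps, negative exponents are known under strong fiber contraction or large base expansion [Yo, Bj, BK, Ra], and for certain open classes [Ho]. For Möbius $g$ and linear $r$ one can use Herman's subharmonicity method [He]. Theorem 4.4 needs neither a large parameter nor analyticity.

## 5. Rare but strong interactions: loss of the SRB measure

### 5.1. Hypotheses and statement

Call the interaction *rare* if $r'>0$ on an open interval $I$ of length at most $t^{-5}/25$, and $r=0$ outside $I$. By Lemma 5.2 below, (Z) then holds. So under (NS), Theorem 4.1(i) gives a unique SRB measure $\nu$, with a basin of full measure and entropy $\log\lambda$. For linear $A$ this strengthens the existence statement in [TY, Theorem 6.1], and it does not use their conditions (B1) and (B3).

Tanzi and Young left open whether the SRB property persists under small perturbations in this regime. In general, $\nu$ has no continuation.

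**Theorem 5.1.** *Let $g$ and $r$ be $C^\infty$. Assume that (NS) holds, that the interaction is rare, and that*
$$g'(z_a)<\lambda^{-1},\qquad g'(z_r)>\lambda.$$
*Let $\delta>0$. Every $C^\infty$-neighborhood of $F$ contains a nonempty open set $\mathcal U$ such that the following holds for a residual set of $G\in\mathcal U$. Every ergodic SRB measure of $G$ without zero exponents has entropy less than $\delta$. Moreover, the horizontal component of every orbit in its support $\delta$-shadows a periodic orbit of $A$.*

The theorem does not exclude SRB measures of very small entropy near periodic fibers.

### 5.2. Proof of Theorem 5.1

We begin with the classical nested interval argument for lacunary sequences.

**Lemma 5.2.** *Let $I$ be an open interval with $|I|\le t^{-5}/24$. For every $x_*$ there is $p_*=(x_*,y)$ with $x(A^np_*)\notin I$ for all $n\ne0$. If $|I|\le t^{-5}/25$, some periodic orbit avoids $I\times\mathbb T$.*

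*Proof.* Write $x(A^n(x_*,y))=c_n+k_ny$. We have $k_0=0$, $k_1\ne0$ and $k_{n+1}=tk_n-k_{n-1}$. Hence $k_{-n}=-k_n$, and $2\le|k_{n+1}/k_n|\le t$ for $n\ge1$.

Let $Y_j$ be a closed interval of length $L_j=1/|k_{6j+6}|$ on which the requirement holds for $0<|n|\le6j$. Any interval of length $L_0$ serves as $Y_0$. The twelve conditions with $6j<|n|\le6j+6$ remove at most $24$ relatively open intervals from $Y_j$, of total length at most $12t^5|I|L_j\le L_j/2$. A closed interval of length at least $L_j/50\ge L_{j+1}$ remains, and we choose $Y_{j+1}$ inside it. Take $y\in\bigcap Y_j$.

For the last assertion, apply this to a slightly larger interval and use the closing lemma on the forward orbit of $p_*$. ∎

*Proof of Theorem 5.1.* Each perturbation below can be made arbitrarily small in the $C^\infty$ topology. We keep the names $P,Q$ for their continuations, and invariant manifolds refer to whole periodic orbits.

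*1. A pseudo-orbit from $P$ to $Q$.* Choose $x_*$ with $z_a+r(x_*)=z_r$, and take $p_*$ from Lemma 5.2. The orbit of $(p_*,z_a)$ has height $z_a$ at times $n\le0$, and height $z_r$ at times $n\ge1$.

Let $K$ be the $\alpha$-limit set of $p_*$. Over $K$, the map $F$ is $A\times g$. Since $W^u(P)$ projects to a dense set, we can follow it and make an arbitrarily small jump to a point over $K$ of height different from $z_r$. We follow that orbit until its height is close to $z_a$. We then jump onto the backward orbit of $(p_*,z_a)$.

By time reversal, we can continue from the forward orbit of $(p_*,z_a)$ to $Q$. So for every $\eta>0$ there is an $\eta$-pseudo-orbit that coincides with the orbit of $P$ in the far past and with that of $Q$ in the far future.

*2. A heteroclinic orbit.* The horizontal part of this pseudo-orbit is $O(\eta)$-shadowed by the orbit of a point $p$ homoclinic to the orbit of $o$. With suitable lifts, its heights satisfy
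$$z_{n+1}=g\big(z_n+r(x(A^np))+\theta_n\big),\qquad|\theta_n|\le\bar\theta=O(\eta).$$
For $|\theta|\le\bar\theta$, let $F_\theta$ be the skew product with $g(\cdot+\theta)$ in place of $g$. Using $F_\theta$, push $z_{-n}$ forward to time $0$ and pull $z_n$ back to time $0$. As $n\to\infty$ we obtain limits $\omega_\theta$ and $\alpha_\theta$. They are the lifted heights of $W^u(P)$ and $W^s(Q)$ over $p$, and they are continuous in $\theta$. By monotonicity,
$$\omega_{-\bar\theta}\le z_0\le\alpha_{-\bar\theta},\qquad \omega_{\bar\theta}\ge z_0\ge\alpha_{\bar\theta}.$$
So $W^u(P)$ meets $W^s(Q)$ for some $\theta$. Work with this $F_\theta$. The heteroclinic orbit must enter the strip $x\in I$, since otherwise its height would be constant. After that visit, $W^u(P)$ has positive slope along the orbit.

*3. A homoclinic tangency.* Choose a short closed interval $Z$ slightly above the repelling fixed point, disjoint from its iterates under the fiber map. By Lemma 3.5(ii), there are arcs $\gamma_n\subset W^u(P)$ that converge to $\{o\}\times Z$, with endpoints converging to its endpoints. The local coordinate $u$ is positive on $\gamma_n$.

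As $n\to\infty$, the strict backward orbits of these arcs accumulate only on the strict backward iterates of $\{o\}\times Z$ and on the closure of the heteroclinic orbit. So there is a small box $B$ around the midpoint of $\{o\}\times Z$ with two properties. For large $n$, the endpoints and the strict backward orbit of $\gamma_n$ avoid $B$. Also, $B\cap\{u=0\}$ lies in $W^s(P)$ and never returns to $B$.

Take a smooth $\beta\ge0$ supported in $B$ and equal to $1$ near its center. Put
$$\Phi_\sigma(u,s,z)=\big(u-\sigma\beta(u,s,z),\,s,\,z\big).$$
Let $\sigma_n$ be the least $\sigma>0$ for which $u-\sigma\beta$ vanishes somewhere on $\gamma_n$. Then $\sigma_n\to0$. The zero is an interior minimum, so $\Phi_{\sigma_n}\gamma_n$ is tangent to $\{u=0\}$. Hence $\Phi_{\sigma_n}\circ F_\theta$ has a homoclinic tangency of $P$.

*4. A sink.* The multipliers of $P$ are $\Lambda$, $\Lambda^{-1}$, and a positive number smaller than $\Lambda^{-1}$. Perturb near $P$, preserving its local stable and unstable manifolds, so as to decrease the second multiplier slightly. The tangency remains. The saddle $P$ becomes *sectionally dissipative*: it has one expanding multiplier, and the product of any two multipliers has modulus less than $1$.

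We now use Shilin's capture lemma [Sh, Lemma C]. It states that if a $C^k$ diffeomorphism has a homoclinic tangency of a sectionally dissipative periodic saddle, then after an arbitrarily $C^k$-small perturbation the unstable manifold of the saddle meets the basin of a periodic sink. This conclusion is an open property, and $k$ is arbitrary. We obtain an open set $\mathcal U$ of $C^\infty$ diffeomorphisms, as close to $F$ as we wish, for which $W^u(P)$ meets the basin of a sink.

*5. The supports of SRB measures.* Every $G$ sufficiently close to $F$ has three properties.

- By shadowing, there is a continuous map $\Pi:\mathbb T^3\to\mathbb T^2$, close to the horizontal projection, with $\Pi G=A\Pi$.
- If $\Pi(q)$ lies on the stable line of $o$, then $q\in W^s(P)\cup W^s(Q)$. Indeed, the $\omega$-limit set of $q$ under $G^\ell$ is an internally chain transitive subset of $\Pi^{-1}(o)$. As $G\to F$, such sets accumulate only at $P$ or $Q$. These are hyperbolic, hence isolated invariant sets.
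- $W^u(Q)$ meets $W^s(P)$ transversally, as it does for $F$ along the fiber over $o$.

Let $G\in\mathcal U$ be Kupka–Smale, which is a residual condition. Let $\mu$ be an ergodic SRB measure of $G$ without zero exponents. By [Ka], there is a hyperbolic periodic orbit $O$ such that, for $\mu$-a.e. point, the unstable and stable manifolds cross $W^s(O)$ and $W^u(O)$ transversally. Typical unstable manifolds lie in $\operatorname{supp}\mu$, so the inclination lemma gives $W^u(O)\subset\operatorname{supp}\mu$. Also $W^u(O)$ contains a forward generic point for $\mu$. Hence $\operatorname{supp}\mu=\overline{W^u(O)}$.

The map $\Pi$ sends each component of $W^u(O)$ into an unstable line of $A$. Suppose it is nonconstant on a component. Then the image contains an unstable segment, which meets the stable line of $o$. So $W^u(O)$ meets $W^s(P)$ or $W^s(Q)$, transversally by the Kupka–Smale property. In either case, the inclination lemma gives $W^u(P)\subset\operatorname{supp}\mu$. Then $\mu$ gives positive mass to the basin of a sink, which is impossible.

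Therefore $\Pi(\operatorname{supp}\mu)=\Pi(O)$ is a periodic orbit of $A$. This proves the shadowing assertion.

*6. Entropy.* Let $h^*(G,\varepsilon)$ be the local entropy of $G$ at scale $\varepsilon$. By Yomdin's estimates [Yom, Bu], there is $\varepsilon>0$ such that $h^*(G,\varepsilon)<\delta/2$ throughout a $C^\infty$-neighborhood of $F$. The entropy of a compact invariant set exceeds its entropy at scale $\varepsilon$ by at most $h^*(G,\varepsilon)$ [Bo].

The fiber maps of $F$ are circle homeomorphisms. So each fiber is covered by $C_\varepsilon n$ arcs whose diameters stay below $\varepsilon/2$ for $n$ steps. Fix $n$ with $\frac1n\log(C_\varepsilon n)<\delta/2$. For $G$ close to $F$, each $\Pi^{-1}(p)$ is then covered by $C_\varepsilon n$ sets whose diameters stay below $\varepsilon$ for $n$ steps.

Concatenating these covers shows that $\Pi^{-1}(\Pi(O))$ has entropy less than $\delta/2$ at scale $\varepsilon$. Hence $h_\mu(G)<\delta$. ∎

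## 6. Nonlinear base maps and remaining questions

Theorem 5.1 of [TY] allows any $C^2$ Anosov base satisfying their conditions (A1)–(A3). These require domination, $r'>0$, and stable and unstable directions transverse to the $y$-axis. In that generality, the CC-condition cannot simply be deleted.

**Proposition 6.1.** *There is a smooth Anosov map $A$, smoothly conjugate to a linear map and arbitrarily close to it, and there is $g$ satisfying (NS), such that the following hold with $r(x)=x$. The map $F$ satisfies (A1)–(A3) and (Z), but every SRB measure of $F$ has zero fiber exponent.*

*Proof.* Let $L(x,y)=(2x+y,x+y)$. Let $g_\tau$ be the flow of $\dot z=-\sin2\pi z$, which acts by Möbius maps. For small $\varepsilon>0$, put $g=g_{2\varepsilon}$ and
$$R(x,y)=g_{-\varepsilon}(x+y)-g_\varepsilon(y),\qquad H(x,y)=(R(x,y),y),\qquad A=HLH^{-1}.$$
The map $H$ fixes the origin and is $C^\infty$-close to the identity, so all the hypotheses hold. The map $F$ is conjugate to
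$$(p,z)\mapsto\big(Lp,\ g(z+R(p))\big).$$
This map preserves the torus $z=g_\varepsilon(y)$. The fiber exponent of the lift of $m$ to that torus is
$$\int\log g'_{2\varepsilon}\circ g_{-\varepsilon}=\int\log g'_\varepsilon-\int\log g'_{-\varepsilon}=0,$$
because $g_{-\varepsilon}(y+\frac12)=g_\varepsilon(y)+\frac12$.

The invariant section makes the Möbius cocycle triangular, with both diagonal exponents zero. Its top exponent therefore vanishes. So every invariant measure over $m$ has zero fiber exponent. Every SRB measure lies over $m$, by the entropy argument of Lemma 3.2. ∎

Such examples exist only in special homotopy classes. Assume (A1)–(A3), (NS) and (Z), and suppose that $F$ is not mostly contracting. The invariance principle [AV] gives a continuous family $\mu_p$ that is invariant under $F$ and under holonomies. Over the periodic orbit it is supported in $\{z_a,z_r\}$, so it consists of $k\le2$ atoms in every fiber. Their sum is a continuous map $\psi:\mathbb T^2\to\mathbb T$, with $\psi\circ A$ homotopic to $\psi+kx$. Hence $(2,0)\in\mathbb Z^2(A_*-\mathrm{Id})$, where $A_*$ is the linear part of $A$.

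When this arithmetic condition fails, the CC-condition is therefore superfluous. This is the case for every base map homotopic to $(x,y)\mapsto(tx-y,x)$ with $t\ge5$.

For linear $A$, three questions remain open.

1. Do the conditions of Theorem 4.3 hold for every $r$ whenever $g$ is not a rotation?
2. Is the SRB measure unique under (NS) without (Z)?
3. Does it persist when $\max g'\ge\lambda$ and $\min g'\ge\lambda^{-1}$?
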